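\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\Bbbk}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\qU}{\mathbf{U}}
\newcommand{\mi}{\mathbf{i}}
\newcommand{\mj}{\mathbf{j}}
\newcommand{\mk}{\mathbf{k}}
\newcommand{\Nid}{\underline{\mathbf{n}}}
\newcommand{\Pid}{\underline{\mathbf{p}}}
\newcommand{\Rid}{\underline{\mathbf{r}}}
\newcommand{\wt}{\widetilde{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
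\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title[Integral invariant theory of type AIII]{Invariant theory of $\imath$quantum groups of type AIII over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo and Xu proved the two fundamental theorems of invariant theory for quasi-split $\imath$quantum groups of type AIII over $\mathbb C(q)$. We treat all $\imath$quantum groups of type AIII, acting through their Schur algebras, over any commutative ring and with any two invertible parameters. We determine exactly when the first fundamental theorem holds. We prove a second fundamental theorem with no hypothesis; it requires new relations. The integral $\imath$Schur duality follows in all ranks and degrees.
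\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The first and second fundamental theorems (FFT and SFT) for vectors and covectors of $GL_N$ do not depend on complete reducibility. De Concini and Procesi \cite{DP76} proved them in all characteristics. Their quantum versions, developed for generic $q$ in \cite{LZZ11,Z20}, hold in coinvariant form over every field and for every $q\ne0$ \cite{GLR00,GL00}. Quantum Schur duality is equally robust \cite{DPS98}.

\subsection{}
In type B, the Hecke algebra is in Schur duality with an $\imath$quantum group $\qU^\imath_n$ of type AIII, which deforms $U(\mathfrak{gl}_{n^+}\oplus\mathfrak{gl}_{n^-})$. For generic parameters this is due to \cite{BW18,BWW18} in the quasi-split case $n^+-n^-\in\{0,1\}$, and to \cite{SW23} in general. Using the $\imath$Howe duality of \cite{LX22}, Luo and Xu \cite{LX23} studied the map
\[
\Psi:\cV^\imath_{p,r}\longrightarrow\cV^\imath_{p,n}\otimes\cV^\imath_{n,r},\qquad
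\wt_{\mi\mj}\longmapsto\sum_\mk\wt_{\mi\mk}\otimes\wt_{\mk\mj}.
\]
They showed that its image is the space $\cX^\imath_{p,r}$ of $\qU^\imath_n$-invariants and that its kernel is generated by two families of minors. Their setting is quasi-split, over $\mathbb C(q)$, with equal parameters, and their proofs use semisimplicity.

For generic $q$, L.~Wang \cite{Wa26} has since found the kernel of the related functor on type B webs. Away from generic parameters, the coordinate coalgebras of the quasi-split $\imath$Schur algebras were studied in \cite{LNX22}, where an invertibility condition reduces these algebras to type A. An integral $\imath$quantum group is mapped onto the $\imath$Schur algebra in \cite{DW20}. A commutative relative of our problem is treated in characteristic zero in \cite{XZ26}, where Hilbert series of principal components of determinantal jet schemes are computed by deformation.

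\subsection{}
Let $\K$ be any nonzero commutative ring, with units $q,Q$. We allow all $n^+\ge n^-\ge0$, that is, any number of black nodes, and put $N=n^++n^-$. The auxiliary sizes $P=2p+1$ and $R=2r+1$ are as in \cite{LX23}. Invariants are taken for the $\imath$Schur algebras (see \S\ref{ss:inv}); in the setting of \cite{LX23} they are the invariants considered there. Put
\[
\kappa_i=1+Q^2q^{2i},\qquad \pi_m=\kappa_0\kappa_1\cdots\kappa_{m-1}.
\]

\begin{main}[FFT]\label{FFT}
We have $\Img\Psi=\cX^\imath_{p,r}$ except in the following two cases, where the inclusion $\Img\Psi\subset\cX^\imath_{p,r}$ is strict.
\begin{itemize}
\item[(a)] $n^+=n^-$, both $P$ and $R$ are odd, and some $\kappa_i$ with $i\ge0$ is not a unit.
\item[(b)] $n^+=n^-$, one of $P,R$ is even and $\ge N+2$, the other is odd and $\ge N-1$, and some $\kappa_i$ with $i\geq1$ is a zero divisor (possibly zero).
\end{itemize}
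\end{main}

In \S\ref{ss:minors} we define explicit elements $h_d$ of the Hecke algebra $\HH_d$ of type $B_d$, and associated \emph{mixed $d$-minors}, for
\[
d\in\mathfrak D:=\{n^-+1\}\cup\{n^++1,n^++2,\ldots,N+1\}.
\]
Let $\mathcal I$ be the right $\cV_{P,R}$-submodule of $\cV^\imath_{p,r}$ generated by the mixed minors.

\begin{main}[SFT]\label{SFT}
If $n^+=n^-$ and $P,R$ are both odd, then
\[
\Ker\Psi=\mathcal I+\sum_{m\ge1}\mathrm{Ann}_\K(\pi_m)\,\wt_{00}^{\,m}\,\cV_{P,R}.
\]
In all other cases $\Ker\Psi=\mathcal I$.
\end{main}

\begin{main}[$\imath$Schur duality]\label{Schur}
Let $\cS_d=\End_{\HH_d}(\V_N^{\otimes d})$. For all $\K,q,Q,n^\pm$ and $d$, the map $\HH_d^{\mathrm{op}}\to\End_{\cS_d}(\V_N^{\otimes d})$ is surjective. Its kernel is the ideal generated by the $h_e$ with $e\in\mathfrak D$, $e\le d$. Its image has a basis given by the $T_w$ such that
\begin{itemize}
\item $w(-d),\ldots,w(-1),w(1),\ldots,w(d)$ has no increasing subsequence of length $N+1$, and
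\item $w(1),\ldots,w(d)$ has no increasing subsequence of $n^-+1$ positive terms.
\end{itemize}
\end{main}

The case $n^-=0$ gives the type A theorems. The relation with \cite{LX23} is explained in Remark~\ref{rem:LX}. We do not give generators for the additional invariants in cases (a) and (b).

\subsection{}
Two estimates replace semisimplicity. A standard monomial basis bounds the image of $\Psi$ from below. It is modelled on the initial ideals of determinantal ideals \cite{St90} and on the permutation bases of \cite{RSS12}. A pattern-avoiding basis for a one-relation quotient of $\HH_d$, closely related to our case $n^-=1$, appears in \cite[Theorem~2.6]{PZ23}.

To bound the invariants from above, we degenerate the $\imath$Schur algebra to the positive part of $U_q(\mathfrak{gl}_N)$ and use good filtrations. This use of good filtrations goes back to Donkin \cite{Do90}; for symmetric spaces see \cite{BS24}.

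Section 2 contains the definitions and the degeneration, Section 3 the standard monomials, and Section 4 the proofs of the theorems.

\vspace{2mm}
\noindent{\bf Convention.}
Write $N=2n+1\geq1$ with $n\in\frac12\mathbb N$, and set $\Nid=\{-n,-n+1,\ldots,n\}$ and $b=n^+-n^-$. Put $\sg(k)=1$ on the $n^-$ largest elements of $\Nid$, $\sg(k)=-1$ on their negatives, and $\sg(k)=0$ on the remaining $b$ elements, which are called \emph{black}. The same notation is used for $p$ and $r$, always with $p^-=\lfloor P/2\rfloor$ and $r^-=\lfloor R/2\rfloor$. Thus $\sg$ is the usual sign on $\Pid$ and $\Rid$.

Let $\A=\mathbb Z[q^{\pm1},Q^{\pm1}]$. The word \emph{generic} refers to the fraction field of $\A$, and \emph{classical} refers to $\K=\mathbb C$, $q=Q=1$. A bracket $[\,\cdot\,]$ around a condition equals $1$ if it holds and $0$ otherwise.

\section{Hecke algebras and $\imath$Schur algebras}

\subsection{The tensor space}\label{ss:tensor}
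Let $W_d=\langle s_0,\ldots,s_{d-1}\rangle\supset\fS_d$ be the Weyl group of type $B_d$. It acts on $\Nid^d$ on the right by signed permutations. Let $\ell_0(w)$ be the number of occurrences of $s_0$ in a reduced word for $w$, which is the number of signs changed by $w$. The Hecke algebra $\HH_d$ has quadratic relations
\[
(T_0-Q^{-1})(T_0+Q)=0,\qquad (T_a-q^{-1})(T_a+q)=0\quad(a>0).
\]
Let $\chi$ be its character $T_0\mapsto Q^{-1}$, $T_a\mapsto q^{-1}$. Let $\V_N$ be free with basis $v_k$, $k\in\Nid$. By \cite[Lemma~2.1]{SW23}, with the order reversed and the parameters inverted, $\HH_d$ acts on $\V_N^{\otimes d}$ by
\begin{align*}
v_\mi T_0&=\begin{cases}Q^{-1}v_\mi&\text{if }\sg(i_1)=0,\\
v_{\mi s_0}+[i_1<0](Q^{-1}-Q)v_\mi&\text{otherwise},\end{cases}\\
v_\mi T_a&=\begin{cases}q^{-1}v_\mi&\text{if }i_a=i_{a+1},\\
v_{\mi s_a}+[i_a>i_{a+1}](q^{-1}-q)v_\mi&\text{otherwise}.\end{cases}
\end{align*}
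The generators are self-adjoint for the form in which the $v_\mi$ are orthonormal.

Call $\mi\in\Pid^d$ \emph{dominant} if $0\le i_1\le\cdots\le i_d$. Then $\V_P^{\otimes d}=\bigoplus v_\mi\HH_d$ over dominant $\mi$. The \emph{permutation module} $v_\mi\HH_d$ is induced from the character $\chi$ of the parabolic subalgebra attached to the stabilizer $W_\mi$. For dominant $\mi$, the vector $v_\mi T_w$ is a unit multiple of $v_{\mi w}$.

We use the following standard facts (see \cite{DJ92}). The generic algebra $\HH_d$ is split semisimple, with simple modules indexed by bipartitions $(\lambda^+,\lambda^-)$. For a module that is free of finite rank over $\A$, generic and classical multiplicities agree. In particular $(\lambda^+,\lambda^-)$ occurs in $\V_N^{\otimes d}$ if and only if $\ell(\lambda^\pm)\le n^\pm$. Its multiplicity is the dimension of the corresponding simple module of
\[
G=GL_{n^+}(\mathbb C)\times GL_{n^-}(\mathbb C).
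\]
Let $X_a=T_{a-1}\cdots T_1T_0T_1\cdots T_{a-1}$. The polynomial $\prod_{a=1}^d(1+zX_a)$ is central. It acts on the generic simple module $(\lambda^+,\lambda^-)$ as $\prod_\theta(1+z\theta)$, where $\theta$ runs over the \emph{residues} of the boxes. A box of content $c$ has residue $Q^{-1}q^{-2c}$ in $\lambda^+$ and $-Qq^{-2c}$ in $\lambda^-$.

\subsection{The spaces $\cV^\imath_{p,r}$}\label{ss:V}
This subsection applies to any two of the indices $p,n,r$. Let $\cV^\imath_{p,r,d}$ be the $\K$-module generated by bilinear symbols $\wt(v,v')$, for $v\in\V_P^{\otimes d}$ and $v'\in\V_R^{\otimes d}$, subject to $\wt(vT_a,v')=\wt(v,v'T_a)$ for all $a\geq0$. Its dual is $\Hom_{\HH_d}(\V_R^{\otimes d},\V_P^{\otimes d})$. Put $\cV^\imath_{p,r}=\bigoplus_d\cV^\imath_{p,r,d}$.

We regard $\wt_{\mi\mj}=\wt(v_\mi,v_\mj)$ as a \emph{word} in the \emph{letters} $t_{i_aj_a}$, also written $(i_a,j_a)$. The relations for $a>0$ are those of the quantum matrix algebra $\cV_{P,R}$:
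\begin{equation}\label{R1}
t_{ij}t_{kl}=t_{kl}t_{ij}+(q-q^{-1})t_{il}t_{kj}\qquad(i<k,\ j<l),
\end{equation}
while all other pairs of letters commute up to a power of $q$. The relations for $a=0$ apply to the first letter of a word:
\begin{equation}\label{R2}
\begin{aligned}
&\wt_{ij}=\wt_{-i,-j}+(Q-Q^{-1})\wt_{i,-j},\quad \wt_{-i,j}=\wt_{i,-j}&&(\sg i=\sg j=1),\\
&\wt_{ij}=Q\wt_{-i,j}&&(\sg i=1,\ \sg j=0),\\
&\wt_{ij}=Q\wt_{i,-j}&&(\sg i=0,\ \sg j=1).
\end{aligned}
\end{equation}
Thus $\cV^\imath_{p,r}$ is the quotient of $\cV_{P,R}$ by a right ideal, as in \cite{LNX22,LX23}.

Classically, $\cV^\imath_{p,r}$ is a polynomial ring in $p^+r^++p^-r^-$ variables. Generic and classical dimensions agree, which gives the following principle.
\begin{itemize}
\item[$(*)$] Suppose that $\cV^\imath_{p,r}$ is spanned over $\A$ by a family with one word for each multiset in an alphabet of $p^+r^++p^-r^-$ letters. Then this family is a basis over $\A$, and hence over $\K$.
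\end{itemize}
We will exhibit such bases in all the cases used. So these spaces and their duals are free and commute with base change.

\subsection{Invariants}\label{ss:inv}
The $\imath$Schur algebra $\cS_d$ acts on $\cV^\imath_{p,n,d}$ by $\xi\,\wt(v,v')=\wt(v,\xi v')$. It acts on $\cV^\imath_{n,r,d}$ by $\wt(v,v')\xi=\wt(\xi^{\mathsf T}v,v')$, where $\mathsf T$ denotes the transpose. Define
\[
\cX^\imath_{p,r,d}=\Big\{\sum f\otimes g\in\cV^\imath_{p,n,d}\otimes\cV^\imath_{n,r,d}\ \Big|\ \sum\xi f\otimes g=\sum f\otimes g\xi\ \ \forall\xi\in\cS_d\Big\}
\]
and $\cX^\imath_{p,r}=\bigoplus_d\cX^\imath_{p,r,d}$. Over $\mathbb C(q)$ with $Q=q$, the algebra $\cS_d$ is the image of $\qU^\imath_n$ \cite{BW18,SW23}. So in the quasi-split case this is the space of \cite[Lemma~3.1]{LX23}.

The map $\Psi$ is well defined, takes values in $\cX^\imath_{p,r}$, and satisfies
\[
\Psi(ft_{ij})=\Psi(f)\sum_k t_{ik}\otimes t_{kj}.
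\]
Hence $\Ker\Psi$ is a right $\cV_{P,R}$-submodule. Classically $\cS_d$ is spanned by the image of $G$, and $\Img\Psi=\cX^\imath_{p,r}$ by the classical FFT for its two factors.

For $\HH_d$-modules $M,M'$ consider the composition map
\[
\Phi(M',M):\Hom_{\HH_d}(\V_N^{\otimes d},M')\otimes_{\cS_d}\Hom_{\HH_d}(M,\V_N^{\otimes d})\longrightarrow\Hom_{\HH_d}(M,M').
\]
Over a field, $\Psi:\cV^\imath_{p,r,d}\to\cX^\imath_{p,r,d}$ is dual to $\Phi(\V_P^{\otimes d},\V_R^{\otimes d})$, as observed in \cite{LX23}. So the FFT is then equivalent to the injectivity of these maps.

All our spaces, and $\Psi$, split into summands indexed by pairs of dominant $\mi\in\Pid^d$, $\mj\in\Rid^d$. Take $P=R=2d$ and $\mi=\mj=\varpi=(\frac12,\frac32,\ldots,d-\frac12)$. The corresponding summand of $\cV^\imath_{p,r}$ is identified with $\HH_d$ by $h\mapsto\wt(v_\varpi,v_\varpi h)$. Those of $\cV^\imath_{p,n}$ and $\cV^\imath_{n,r}$ are identified with $\V_N^{\otimes d}$. Then $\Psi(h)=\sum_\mk v_\mk h\otimes v_\mk$. So this summand of $\Psi$ is the action map
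\begin{equation}\label{eq:mult}
\HH_d^{\mathrm{op}}\longrightarrow\End_{\cS_d}(\V_N^{\otimes d}).
\end{equation}

\subsection{Lifting divided powers}
Lusztig's form of $U_q(\mathfrak{gl}_N)$ acts on $\V_N^{\otimes d}$ and commutes with $T_a$ for $a>0$. Each Chevalley generator $E$ sends one basis vector $v_k$ to $v_{k-1}$ and kills the others. We use $\Delta(E)=E\otimes K^{-1}+1\otimes E$, so that
\begin{equation}\label{eq:cop}
\Delta(E^{(e)})=\sum_{e_1+e_2=e}q^{\ast}\,E^{(e_1)}\otimes E^{(e_2)}K^{-e_1}
\end{equation}
for suitable powers $q^*$ of $q$. Grade $\V_N^{\otimes d}$ by $\deg v_\mk=\sum_ak_a$.

\begin{lem}\label{lift}
For every Chevalley generator $E$ and every $e\ge1$, there is $\xi\in\cS_d$ such that $\xi-E^{(e)}$ is a sum of homogeneous operators of degrees $>-e$.
\end{lem}

\begin{proof}
We may work over $\A$. Give the letter $(i,j)\in\Nid^2$ the height $j-i$. Let $\Omega$ consist of the letters with $i<j$, those with $i,j$ both black, and the $(i,i)$ with $\sg i=1$. Then
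\[
|\Omega|=\tbinom N2+\tbinom{b+1}2+n^-=(n^+)^2+(n^-)^2.
\]
Order $\Omega$ totally. Let $J$ be the right ideal of $\cV_{N,N}$ generated by the $t_{ij}$ with $i>j$ not both black, and by the $t_{ii}-t_{-i,-i}$ with $\sg i=1$. The last term of \eqref{R1} has the same height as the others and a smaller value of $\sum_ai_aj_a$. By induction on this sum, the ordered words in $\Omega$ span $\cV_{N,N}/J$.

By \eqref{R2}, each generator of $J$ equals in $\cV^\imath_{n,n}$ a combination of letters of greater height. Now use descending induction on height. Every word $w$ equals $w'+w''$ in $\cV^\imath_{n,n}$, where $w'$ is a combination of ordered words of the same height with $w-w'\in J$, and $w''$ is a combination of ordered words of greater height. By $(*)$ the ordered words form a basis of $\cV^\imath_{n,n}$.

The matrix coefficients of $E^{(e)}$ define a functional on $\cV_{N,N}$ supported in height $e$. It kills $J$ by \eqref{eq:cop}. Let $\xi\in\cS_d=(\cV^\imath_{n,n,d})^*$ take the same values on the ordered words. Then $\xi$ kills all words of height $>e$, and agrees with $E^{(e)}$ on all words of height $e$.
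\end{proof}

\section{Standard monomials}

\subsection{Diagrams}
The \emph{diagram} of a word $\wt_{\mi\mj}$ is the multiset of the $2d$ points $\pm(i_a,j_a)$. For points $x,y$ write $x<y$ (resp.\ $x\le y$) if this inequality holds in both coordinates. A \emph{chain} of length $l$ is a sequence $x_1<\cdots<x_l$. A diagram $A$ in $\Pid\times\Rid$ is \emph{standard} if it contains no chain of length $N+1$, and no chain of length $n^-+1$ consisting of points $>(0,0)$.

Let $2m(A)$ be the multiplicity of the origin in $A$. Fix a word $\wt_A$ with diagram $A$ that begins with $\wt_{00}^{\,m(A)}$, and whose other letters $(i,j)$ satisfy $i>0$ or $i=0>j$.

On $\Pid$ and $\Rid$ put $\phi(i)=\sg(i)(2N+2)^{|i|}$. The number $\omega=\sum_a\phi(i_a)\phi(j_a)$ depends only on the diagram. The correction terms in \eqref{R1} and \eqref{R2} lower $\omega$. Therefore:
\begin{equation}\label{eq:same}
\begin{gathered}
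\text{two words in $\cV^\imath_{p,r}$ with the same diagram are unit multiples}\\
\text{of each other, modulo words with smaller $\omega$.}
\end{gathered}
\end{equation}
By $(*)$, the $\wt_A$ form a basis of $\cV^\imath_{p,r}$.

\subsection{Mixed minors}\label{ss:minors}
For $d\in\mathfrak D$ put
\begin{align*}
u_d(z)&=\sum_{w\in W_d}z^{\ell_0(w)}(-q)^{\ell(w)-\ell_0(w)}T_w\in\HH_d[z],\\
g_d(z)&=\prod_{0\le a<d-n^-}(1+Q^{-1}q^{2a}z)\prod_{0\le a<d-n^+}(1-Qq^{2a}z).
\end{align*}
The leading coefficient of $g_d$ is a unit. Define $h_d\in\HH_d$ to be \emph{the constant term of the remainder of $u_d(z)$ on division by $g_d(z)$}. Then
\begin{equation}\label{eq:h}
h_d\in y_d+\sum_{\ell_0(w)\ge\deg g_d}\A\,T_w,\qquad\text{where } y_d=\sum_{w\in\fS_d}(-q)^{\ell(w)}T_w .
\end{equation}
The \emph{mixed $d$-minors} are the elements $\wt(v_\mi,v_\mj h_d)$, with $\mi\in\Pid^d$ and $\mj\in\Rid^d$ strictly increasing.

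\begin{lem}\label{kill}
The element $h_d$ annihilates $\V_N^{\otimes d}$. Consequently $\mathcal I\subset\Ker\Psi$.
\end{lem}

\begin{proof}
For $a_1<\cdots<a_e$ we have $X_{a_1}\cdots X_{a_e}=T_uT_w$, where $u\in\fS_d$ has length $\sum_c(a_c-1)$, and $w$ is minimal in $\fS_dw$ and has length $\sum_ca_c$. Each coset arises once. Since $y_dT_u=(-q)^{\ell(u)}y_d$, we get
\[
u_d(z)=y_d\prod_{a=1}^d(1+zX_a).
\]
It suffices to prove the first claim generically. The element $y_d$ kills all simple modules other than the $(1^c,1^{d-c})$. On such a module the product acts as
\[
\prod_{0\le a<c}(1+Q^{-1}q^{2a}z)\prod_{0\le a<d-c}(1-Qq^{2a}z).
\]
If the module occurs in $\V_N^{\otimes d}$, then $c\ge d-n^-$ and $d-c\ge d-n^+$, so $g_d$ divides this polynomial. Hence the remainder acts as zero.

Finally, $h_d$ is fixed by $T_w\mapsto T_{w^{-1}}$. So $\Psi(\wt(v,v'h_d))=\sum_\mk\wt(v,v_\mk)\otimes\wt(v_\mk h_d,v')=0$.
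\end{proof}

\begin{prop}\label{span}
The $\wt_A$ with $A$ standard span $\cV^\imath_{p,r}/\mathcal I$.
\end{prop}

\begin{proof}
Let $A$ be nonstandard. We first find a chain in $A$ of the form
\begin{equation}\label{eq:chain}
-x_d<\cdots<-x_{l+1}<x_1<\cdots<x_l<x_{l+1}<\cdots<x_d
\end{equation}
with $d\in\mathfrak D$, $0\le l\le d$, $l<\deg g_d$, and $x_a\ne-x_c$ for $a\ne c$.

If $A$ has a chain of $n^-+1$ points $>(0,0)$, take $l=0$ and $d=n^-+1$. Otherwise take a chain of length $N+1$. If it contains a pair $-x<x$, choose the innermost one, and replace the shorter of the two tails by the negative of the longer. In either case we have a chain of the shape \eqref{eq:chain} and of length at least $N+1$. Such a chain can be shortened by one point while keeping its shape: delete $x_1$ if $l>0$, and delete $-x_1$ if $l=0$. So we may assume $2d-l=N+1$. Since $d-l\le n^-$, we have $n^+<d\le N+1$, and $\deg g_d=2d-N=l+1$.

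Write $x_a=(i_a,j_a)$. We claim that $\wt(v_\mi,v_\mj h_d)$ equals $\wt_{\mi\mj}$ plus a combination of words with smaller $\omega$. For the terms coming from $y_d$ in \eqref{eq:h}, this is the rearrangement inequality.

Consider a term $T_w$ with $\ell_0(w)>l$. Write $v_\mj=v_{\mj^+}T_u$ with $\mj^+$ dominant and $u\in W_l$. The product $T_uT_w$ is a combination of the $T_{u'w}$ with $u'\in W_l$. So $v_\mj T_w$ is a combination of vectors $v_{\mj'}$, where $\mj'$ is a signed permutation of $\mj$ in which one of $j_{l+1},\ldots,j_d$ has been negated. Let $c$ be the last position with $j'_c\ne j_c$. Then $c>l$ and $j'_c<j_c$. For $a<c$ we have $|i_a|\le i_c-1$ and $|j_a|,|j'_a|\le j_c$. Hence
\[
\omega(\wt_{\mi\mj})-\omega(\wt_{\mi\mj'})\ge\phi(i_c)\phi(j_c)\Big(1-\frac{1+2(c-1)}{2N+2}\Big)>0 .
\]
This proves the claim.

Multiply this minor on the right by letters that complete its leading word to a word with diagram $A$. By \eqref{eq:same}, $\wt_A$ is congruent modulo $\mathcal I$ to a combination of words with smaller $\omega$. Induction on $\omega$ in each degree finishes the proof.
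\end{proof}

\subsection{Triangularity}
Suppose for the moment that $b=0$ and $P,R$ are odd. Grouping the $\mk\in\Nid^m$ into orbits gives
\begin{equation}\label{eq:origin}
\Psi(\wt_{00}^{\,m})=\pi_mF_m,\qquad F_m=\sum_{\mk\ \mathrm{dominant}}\gamma_\mk\,\wt_{\mathbf 0,-\mk}\otimes\wt_{\mk,\mathbf 0},
\end{equation}
where $\gamma_\mk\in\A$ and $\gamma_{(\frac12,\ldots,\frac12)}$ is a unit. Indeed, the orbit of $\mk$ contributes a unit times $\sum\chi(T_w)^2$, summed over the minimal representatives of $W_\mk\backslash W_m$. Here $W_\mk\subset\fS_m$, and the sum for $\fS_m\backslash W_m$ is $\prod_{a=0}^{m-1}(1+Q^{-2}q^{-2a})$.

In general, put $\pi_A=\pi_{m(A)}$ if $b=0$, and $\pi_A=1$ if $b>0$.

\begin{prop}\label{tri}
For each $d$ there are a basis of $\cV^\imath_{p,n,d}\otimes\cV^\imath_{n,r,d}$ defined over $\A$, distinct members $M_A$ of it indexed by the standard diagrams with $2d$ points, and a total order on these diagrams, with the following property. The coefficient of $M_A$ in $\Psi(\wt_B)$ is zero if $B$ precedes $A$, and is a unit times $\pi_A$ if $B=A$.
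\end{prop}

\begin{proof}
\emph{Step 1: normal words.} For a diagram or a word, let $c$ be the number of pairs $x<y$ in the diagram, counted with multiplicity. Replacing two points $(i,j)<(k,l)$ by $(i,l),(k,j)$ strictly lowers this number. Indeed, the pair itself stops being comparable, and no third point is comparable to more of the new points than of the old ones. So the last term of \eqref{R1} lowers $c$.

The space $\cV^\imath_{p,n}$ is spanned by the words $\wt_{\mi\mk}$ with all $i_a\ge0$, which we call \emph{left words}. All words $\wt_{\mk\mj}$ in $\cV^\imath_{n,r}$ are called \emph{right words}. Define keys in the lexicographically ordered group $\mathbb Z^2$ by
\[
\key\wt_{\mi\mk}=\Big(\sum_a\sg k_a,\ c(\wt_{\mi\mk})\Big),\qquad
\key\wt_{\mk\mj}=\Big(\sum_a(2[j_a>0]-\sg k_a),\ c(\wt_{\mk\mj})\Big).
\]
In a left word, call $(0,k)$ \emph{bad} if $\sg k=1$. In a right word, call $(k,j)$ \emph{bad} if $j=0$ and $\sg k=-1$, or if $j>0$ and $\sg k\le0$. Fix total orders on the letters. A word is \emph{normal} if it is ordered, has no bad letter and, in the case of a right word, has all $j_a\le0$.

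Moving a letter to the front and applying \eqref{R2} gives two rules.
\begin{itemize}
\item A word with a bad letter is a combination of words with smaller key.
\item A word without bad letters is a unit times its \emph{normalization}, plus words with smaller key. The normalization is obtained by negating the letters $(k,j)$ with $j>0$ of a right word, and then sorting. It has the same diagram and the same key.
\end{itemize}
By induction, the words with smaller key can be taken to be normal. Normal left words use $p^-N+(p^+-p^-)n^+=p^+n^++p^-n^-$ letters, and similarly on the right. By $(*)$, the normal words form bases. We use the tensor product of these bases.

The rules preserve the multiset $\{\pm k_a\}$. Let $c(\mk)$ be the number of pairs $k<k'$ in it. Define the key of a tensor of two words as the sum of their keys minus $(0,c(\mk))$, where $\mk$ is read from the left word.

\emph{Step 2: a bound on keys.} Let $\wt_B=\wt_{\mi\mj}$ and $m=m(B)$. Expand $\Psi(\wt_B)=\sum_\mk\wt_{\mi\mk}\otimes\wt_{\mk\mj}$. If $b=0$, use \eqref{eq:origin} for the first $m$ letters. The first component of the key of every term is then
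\[
\epsilon(B)=2\,\#\{a\mid j_a>0\}-2m[b=0].
\]
The sequence $\mk$ defines a colouring $f$ of the $2d$ points of $B$, by $f(\pm(i_a,j_a))=\pm k_a$. Write $x=(i_x,j_x)$. The second component of the key is
\[
C(f)=\sum_{f(x)<f(y)}\big([i_x<i_y]+[j_x<j_y]-1\big).
\]
An ordered pair $(x,y)$ contributes at most $[x<y]$. If $N$ is even, then $m$ copies of the origin have positive colour and $m$ have negative colour, so the pairs of such copies contribute at most $-m^2$. Thus every term has key at most
\[
\key B:=\big(\epsilon(B),\ c(B)-m^2[N\text{ even}]\big).
\]
Equality forces $f(x)<f(y)$ whenever $x<y$.

\emph{Step 3: attaining the bound.} Let $A$ be standard. For $x\in A$, let $\eta(x)$ be the greatest length of a chain in $A$ consisting of points $>x$. Call $x$ \emph{positive} if it is lexicographically greater than $(0,0)$. For positive $x$ put
\[
f_A(x)=n-\eta(x)\in\Nid,\qquad f_A(-x)=-f_A(x).
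\]
Give the letters $(0,0)$ the colour $0$ if $N$ is odd, and $\frac12$ if $N$ is even.

We claim that, unless $x,y$ are both at the origin, $x\le y$ implies $f_A(x)\le f_A(y)$, with strict inequality if $x<y$. This is clear if $x,y$ are both positive, and by symmetry if $-x,-y$ are. If $-x$ and $y$ are positive, concatenating chains gives
\[
\eta(-x)+\eta(y)+1+[x<y]\le N=2n+1,
\]
which is the claim. The same concatenation shows that $n-\eta(x)\ge0$ for every $x\geq(0,0)$ in $A$. If $x$ is at the origin and $y$ is positive, we therefore get $f_A(y)-[x<y]\ge n-\eta(x)\ge|f_A(x)|$. The remaining case is symmetric.

The claim shows that $C(f_A)$ attains the bound of Step 2. Moreover, the corresponding term has no bad letter. The letters $(i,0)$ with $i>0$ have colour $\ge0$, and the letters $(0,j)$ with $j<0$ have colour $\le0$. A letter $x$ with $j_x>0$ satisfies $x>(0,0)$, so $\eta(x)<n^-$ and $\sg f_A(x)=1$. The letters $(0,0)$ have black colour if $b>0$, and are covered by \eqref{eq:origin} if $b=0$. Let $M_A$ be the normalization of this term. Then $\key M_A=\key A$.

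\emph{Step 4: conclusion.} Order the standard diagrams by key, breaking ties arbitrarily. Suppose $\key B\le\key A$, and suppose that the term of $\Psi(\wt_B)$ with colouring $f$ contributes to $M_A$. Then this term has key equal to $\key B=\key A$, and $M_A$ is its normalization.

By Step 2, no colour class of $f$ contains a pair $x<y$. A multiset without such a pair is determined by its multisets of first and second coordinates, since these must be matched in opposite orders. For each colour, these multisets can be read from the diagrams of the two factors of $M_A$. Hence $(B,f)=(A,f_A)$ as coloured multisets. In particular the $M_A$ are distinct.

Since $f_A$ is constant on the copies of each nonzero point, $\mk$ is determined except at the letters $(0,0)$. There its entries are $0$ if $N$ is odd, and $\pm\frac12$ if $N$ is even. If $b=0$ they are positive by \eqref{eq:origin}. If $b>0$ is even they all equal $\frac12$, because normalization preserves the multiset of black entries of $\mk$. So exactly one term contributes, and its coefficient is a unit times $\pi_A$.
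\end{proof}

\section{Invariant theory}

\subsection{An upper bound for the invariants}
In this subsection and the next, $\K$ is a field. We recall three facts about the dual Weyl modules $\nabla(\lambda)$ of Lusztig's form of $U_q(\mathfrak{gl}_N)$, valid for all $\K$ and $q$.
\begin{itemize}
\item The module $\nabla(\lambda)$ has the character of the simple $GL_N(\mathbb C)$-module $L_\lambda$. Its \emph{primitive} vectors, meaning those killed by all $E^{(e)}$ with $e\geq1$, form the highest weight line $\K v_\lambda$.
\item For a standard Levi subalgebra, the weight spaces with weights congruent to $\lambda$ modulo its roots form its dual Weyl module of highest weight $\lambda$.
\item A tensor product of dual Weyl modules has a filtration by dual Weyl modules, necessarily with the classical multiplicities (\cite{Pa94}; see also \cite[Chapter~27]{Lu93}).
\end{itemize}
The quantum symmetric power $\Sym^e\V_N$ is a dual Weyl module. It is also a right module through transposes. We use a bar for the left module obtained from a right module by the antipode. Then $\overline{\Sym^e\V_N}$ is the dual of the Weyl module of symmetric tensors, so it too is a dual Weyl module.

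For a dominant weight $\lambda=(\lambda_1,\ldots,\lambda_N)$ put $\lambda_k^*=-\lambda_{N+1-k}$. Let $\tau$ and $\rho$ be the partitions formed by the positive entries of $\lambda$ and $\lambda^*$, respectively. For $\sigma,\sigma'\in\mathbb N$, let $a_\lambda(\sigma,\sigma')$ be the number of partitions $\alpha$ such that
\begin{equation}\label{eq:alpha}
\begin{gathered}
\ell(\alpha)\le n^-,\qquad \tau/\alpha\text{ and }\rho/\alpha\text{ are horizontal strips},\\
\sigma-|\rho/\alpha|=\sigma'-|\tau/\alpha|\ge0 .
\end{gathered}
\end{equation}

\begin{lem}\label{count}
If $b>0$ or $\sigma=\sigma'=0$, then
\[
\dim\big(\Sym^\sigma\mathbb C^{n^+}\otimes L_\lambda\otimes(\Sym^{\sigma'}\mathbb C^{n^+})^*\big)^G=a_\lambda(\sigma,\sigma').
\]
\end{lem}

\begin{proof}
Take variables $y_1,\ldots,y_u$ and $z_1,\ldots,z_{u'}$, where $u=\ell(\tau)$ and $u'=\ell(\rho)$. Since $u+u'\le N$, the character of $L_\lambda$ is the coefficient of $s_\tau(y)s_\rho(z)$ in
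\[
\prod_{i,j}(1-y_iz_j)\prod_{k=1}^N\prod_i(1-x_ky_i)^{-1}\prod_j(1-x_k^{-1}z_j)^{-1};
\]
see \cite{Ko89}. Multiply by $\prod_{k\le n^+}(1-x_ky_0)^{-1}(1-x_k^{-1}z_0)^{-1}$ and take $G$-invariants.

The factor $GL_{n^-}$ gives $\sum_{\ell(\alpha)\le n^-}s_\alpha(y)s_\alpha(z)$. The factor $GL_{n^+}$ gives the analogous sum over $\ell(\alpha)\le n^+$ in the variables $(y_0,y)$ and $(z_0,z)$. If $b>0$, then $\min(u,u')+1\le n^+$, so the latter is the full Cauchy product. The same holds for $b=0$ after setting $y_0=z_0=0$. We obtain
\[
\frac{\sum_{\ell(\alpha)\le n^-}s_\alpha(y)s_\alpha(z)}{(1-y_0z_0)\prod_{i\geq1}(1-y_iz_0)\prod_{j\geq1}(1-y_0z_j)} .
\]
By Pieri's rule, the coefficient of $s_\tau(y)s_\rho(z)y_0^\sigma z_0^{\sigma'}$ is $a_\lambda(\sigma,\sigma')$.
\end{proof}

\begin{prop}\label{upper}
If $b>0$, or if $P$ and $R$ are even, then $\Img\Psi=\cX^\imath_{p,r}$ over every field.
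\end{prop}

\begin{proof}
Here all $\pi_A=1$. By Section 3, the rank of $\Psi$ in each degree is the number of standard diagrams, independently of $\K,q,Q$. By the classical FFT, it is enough to show that $\dim\cX^\imath_{p,r,d}$ is at most its classical value.

\emph{Step 1: degeneration.} Fix dominant $\mi\in\Pid^d$ and $\mj\in\Rid^d$, with $\sigma$ and $\sigma'$ zero entries respectively. Consider the summand $Y\otimes Z$, where $Y=\wt(v_\mi,\V_N^{\otimes d})$ and $Z=\wt(\V_N^{\otimes d},v_\mj)$. The space $Y$ is the quotient of $\V_N^{\otimes d}$ by the images of $T_a-\chi(T_a)$ for $s_a\in W_\mi$, and likewise for $Z$. Filter $Y$ decreasingly by $\deg v_\mk$, and $Z$ decreasingly by $-\deg v_\mk$.

Let $D$ be the quotient of $\Sym^\sigma\V_N$ by the monomials involving some $v_k$ with $\sg k=-1$. Let $D'$ be the quotient of $\Sym^{\sigma'}\V_N$ by the monomials involving some $v_k$ with $\sg k=1$. Then
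\[
\gr Y=D\otimes\Sym^{\mu_1}\V_N\otimes\Sym^{\mu_2}\V_N\otimes\cdots,\qquad
\gr Z=D'\otimes\Sym^{\nu_1}\V_N\otimes\cdots,
\]
where $\mu$ and $\nu$ list the multiplicities of the positive entries of $\mi$ and $\mj$. Indeed, the initial forms of the relations show that the right sides map onto the left sides, and both sides have the classical dimension.

By Lemma~\ref{lift}, the initial form $F$ of an invariant satisfies $E^{(e)}F=FE^{(e)}$ for all $E$ and $e$. By \eqref{eq:cop} and the antipode axiom, $F$ is a primitive vector of
\[
\gr Y\otimes\overline{\gr Z}=D\otimes\nabla\otimes\overline{D'},
\]
where $\nabla$ is a tensor product of dual Weyl modules. Here $D$ and $\overline{D'}$ are modules for the Borel part only.

The action of $\HH_d$ preserves the multiplicity of each black index, and the joint multiplicity of $\pm k$ for the other $k$. The corresponding projections lie in $\cS_d$. So, with $m=n^-$, the weight components of $F$ have weights of the form
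\begin{equation}\label{eq:weight}
(\alpha_1,\ldots,\alpha_m,0^b,-\alpha_m,\ldots,-\alpha_1).
\end{equation}
Taking primitive vectors of a given weight is left exact. By Lemma~\ref{count}, it now suffices to show that the primitive vectors of weights \eqref{eq:weight} in $D\otimes\nabla(\lambda)\otimes\overline{D'}$ span a space of dimension at most $a_\lambda(\sigma,\sigma')$.

\emph{Step 2: interlacing.} Renumber the basis of $\V_N$ as $v_1,\ldots,v_N$, with $E_kv_{k+1}=v_k$. Then $D$ has a basis of monomials $v^a$ in $v_{m+1},\ldots,v_N$, of weight $a$. Similarly $\overline{D'}$ has a basis of monomials $v^{a'}$ in $v_1,\ldots,v_{N-m}$, of weight $-a'$.

Let $F=\sum v^a\otimes F_{aa'}\otimes v^{a'}\neq0$ be primitive of weight \eqref{eq:weight}. A nonzero $F_{aa'}$ with $a-a'$ minimal in the dominance order is primitive. So some $v^a\otimes v_\lambda\otimes v^{a'}$ occurs in $F$. Any such term satisfies
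\begin{equation}\label{eq:exp}
a'_k=\lambda_k-\alpha_k,\qquad a_{N+1-k}=\lambda^*_k-\alpha_k\qquad(1\le k\le m).
\end{equation}
If $b=0$, then $\sigma=\sigma'=0$. Thus $F\in\K v_\lambda$ and $\tau=\rho=\alpha$, and we are done. Assume $b>0$.

We use the following consequence of \eqref{eq:cop}, proved by induction on $e$. If a weight vector $F'$ of a tensor product of two modules is killed by all positive divided powers of $E$, then $(E^{(e)}\otimes1)F'=(1\otimes x)F'$ for an operator $x$ of the same weight as $E^{(e)}$. The same holds with the factors interchanged.

Let $1\le k\le m$ and $E=E_{N-k}$. The positive divided powers of $E$ kill $\overline{D'}$, so they kill the coefficient $F'\in D\otimes\nabla(\lambda)$ of $v^{a'}$. Take $e=a_{N+1-k}$. The operator $E^{(e)}$ sends distinct monomials to multiples of distinct monomials. Since $N-k>m$, it sends $v^a$ to a unit multiple of a monomial of $D$. So $(E^{(e)}\otimes1)F'$ has a nonzero component along $v_\lambda$. Hence $\lambda$ minus $e$ times the root of $E$ is a weight of $\nabla(\lambda)$. This means $e\le\lambda^*_k-\lambda^*_{k+1}$.

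The same argument for $E_k$, whose positive divided powers kill $D$, gives $a'_k\le\lambda_k-\lambda_{k+1}$. Thus
\begin{equation}\label{eq:inter}
\lambda_k\ge\alpha_k\ge\lambda_{k+1},\qquad\lambda^*_k\ge\alpha_k\ge\lambda^*_{k+1}\qquad(1\le k\le m).
\end{equation}

\emph{Step 3: the black indices.} Fix $\alpha$. Let $\V_\bullet$ be the span of the black basis vectors, and put
\[
\beta=(\lambda_{m+1},\ldots,\lambda_{N-m}),\quad e=\sigma-\sum_{k\le m}(\lambda_k^*-\alpha_k),\quad e'=\sigma'-\sum_{k\le m}(\lambda_k-\alpha_k).
\]
Project $F$ onto the monomials satisfying \eqref{eq:exp} and onto the top Levi component $\nabla_\bullet(\beta)$ of $\nabla(\lambda)$. This projection is injective by Step 2. Its values are primitive vectors of weight $0$ in the $U_q(\mathfrak{gl}_b)$-module
\[
\Sym^e\V_\bullet\otimes\nabla_\bullet(\beta)\otimes\overline{\Sym^{e'}\V_\bullet}.
\]
The dimension of the space of such vectors is at most the classical multiplicity of the trivial module. By Pieri's rule, this multiplicity is $1$ if
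\[
\beta=(e'-c,0,\ldots,0)-(0,\ldots,0,e-c)\quad\text{for some }0\le c\le\min(e,e'),
\]
and is $0$ otherwise. When $b=1$ we may take $c=\min(e,e')$. Together with \eqref{eq:inter}, this condition implies \eqref{eq:alpha}, the common value there being $c$. So each $\alpha$ satisfying \eqref{eq:alpha} contributes at most one dimension, and no other $\alpha$ contributes.
\end{proof}

\subsection{The case $n^+=n^-$}
For a multiset $\Theta$ of $d$ scalars, let $\varepsilon_\Theta\in\HH_d$ be the central idempotent on which $\prod_a(1+zX_a)$ has generalized eigenvalue $\prod_{\theta\in\Theta}(1+z\theta)$. Let $M,M'$ be sums of permutation modules. Characteristic polynomials commute with specialization. So the dimensions of $M\varepsilon_\Theta$ and $\Hom_{\HH_d}(M\varepsilon_\Theta,M')$ can be computed generically, using only the bipartitions whose residues specialize to $\Theta$.

The map $\Phi(M',M)$ is additive in each variable. It is bijective if $M$ or $M'$ is a summand of a direct sum of copies of $\V_N^{\otimes d}$.

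\begin{lem}\label{good}
Let $b=0$. The FFT holds over the field $\K$ in each of the following cases:
\begin{itemize}
\item[(1)] $\kappa_i\ne0$ for all $i\ge0$;
\item[(2)] $P$ is even, and $\kappa_i\ne0$ for all $i\ge1$;
\item[(3)] $P$ is even, $R$ is odd, and either $P\le N$ or $R\le N-3$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The character $\chi$ of $\HH_m$ is a summand of the module induced from its restriction to type A, because the composite of the two natural maps is a unit times $\pi_m$. So for odd $P$, each permutation module in $\V_P^{\otimes d}$ is a summand of $\V_{P+1}^{\otimes d}$. The same holds for $R$. Now apply Proposition~\ref{upper}.

(2) By (1) we may assume $\kappa_0=0$. Then $Q^{-1}=-Q$, and $q$ is not a root of unity. The Hecke algebra of $\fS_d$ is semisimple, so the induced module $\V_P^{\otimes d}$ is projective.

A bipartition is absent from the generic $\V_N^{\otimes d}$ exactly when its specialized residues include $Q^{-1}q^N$. Let $\varepsilon$ be the sum of the $\varepsilon_\Theta$ with $Q^{-1}q^N\notin\Theta$. Then $\varepsilon$ acts as the identity on $\V_N^{\otimes d}$, and $\dim\HH_d\varepsilon$ is the generic rank of \eqref{eq:mult}. By Section 3 this rank is the same over $\K$. So $\V_N^{\otimes d}$ is a faithful module for the symmetric algebra $\HH_d\varepsilon$. It therefore has every indecomposable projective $\HH_d\varepsilon$-module as a summand. Thus $\Phi(\V_P^{\otimes d}\varepsilon,M)$ is bijective for all $M$, while the source of $\Phi(\V_P^{\otimes d}(1-\varepsilon),M)$ is zero.

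(3) If $P\le N$, then $\V_P^{\otimes d}$ is a summand of $\V_N^{\otimes d}$. So let $R=2r+1\le N-3$. For a module $L$ and a parabolic subgroup $W'$, let $L^{W'}$ be the subspace on which the parabolic subalgebra acts by $\chi$. It is the space of maps from the corresponding permutation module to $L$. For $W'\subset W''$ there is the transitive trace map
\[
\tr:L^{W'}\to L^{W''},\qquad v\mapsto v\sum_w\chi(T_w)T_w,
\]
where $w$ runs over the minimal representatives of $W'\backslash W''$.

A permutation module $M$ in $\V_R^{\otimes d}$ belongs to a subgroup $W_m\times W'$, where $W'\subset\fS_{d-m}$ has at most $r$ blocks. Consider the sequence, natural in $L$,
\begin{equation}\label{eq:pres}
\bigoplus_{e=1}^mL^{\fS_e\times\fS_{m-e}\times W'}\xrightarrow{\ \delta\ }L^{\fS_m\times W'}\xrightarrow{\ \tr\ }L^{W_m\times W'}\longrightarrow0 .
\end{equation}
On the $e$th summand, $\delta(v)=\tr\big(v(Z_e-\chi(Z_e))\big)$, where $Z_e=X_1\cdots X_e$ is central in $\HH_e$. Computing the trace through $W_e\times\fS_{m-e}\times W'$ shows that \eqref{eq:pres} is a complex.

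We claim that it is exact for $L=\V_P^{\otimes d}$ and every even $P$. The last $d-m$ tensor factors play no role, so assume $d=m$. Write $\V_P=\V_+\oplus\V_-$ according to the sign of the index. Decompose $L^{\fS_m}=\bigoplus_e\Gamma_e$ by the number $e$ of negative indices. The trace maps $\Gamma_0$ isomorphically onto $L^{W_m}$, since both have bases given by traces of the dominant $v_\mi$.

Next, $\V_P^{\otimes e}=\bigoplus_w\V_+^{\otimes e}T_w$, over the minimal representatives of $\fS_e\backslash W_e$. Only the longest representative $w'$ has $\ell_0(w')=e$, and $Z_e=T_uT_{w'}$ with $u\in\fS_e$. Hence $Z_e$, followed by the projection to $\V_-^{\otimes e}$, is an isomorphism $\V_+^{\otimes e}\to\V_-^{\otimes e}$ commuting with $T_1,\ldots,T_{e-1}$. It follows that $\delta$ maps $(\V_+^{\otimes m})^{\fS_e\times\fS_{m-e}}$ into $\Gamma_0\oplus\cdots\oplus\Gamma_e$, with surjective projection to $\Gamma_e$. So $L^{\fS_m}=\Gamma_0+\Img\delta$, and the claim follows.

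Tensor \eqref{eq:pres} for $L=\V_N^{\otimes d}$ with $\Hom_{\HH_d}(\V_N^{\otimes d},\V_P^{\otimes d})$ over $\cS_d$. Compare the result with \eqref{eq:pres} for $L=\V_P^{\otimes d}$. The subgroups in the first two terms have at most $r+2\le N/2$ blocks, so their permutation modules are summands of $\V_N^{\otimes d}$. Thus $\Phi$ is bijective on the first two terms, and hence on the third.
\end{proof}

\begin{lem}\label{bad}
Let $b=0$, let $P\ge N+2$ be even and let $R\ge N-1$ be odd. For $i\ge1$, the FFT fails over the fraction field of $\A/(\kappa_i)\cong\mathbb Z[\sqrt{-1}][q^{\pm1}]$.
\end{lem}

\begin{proof}
Put $k=N/2$, $d=k(i+1)$ and $\lambda=((i+1)^k)$. Let $\varepsilon$ be the idempotent attached to the residues of $(\lambda,\emptyset)$. Since $-Q=Q^{-1}q^{-2i}$, residues amount to contents, shifted by $i$ in the second component.

Let $(\mu^+,\mu^-)$ have the same residues, with $\ell(\mu^\pm)\le k$. The largest content of $\lambda$ is $i$, and it occurs once. If $\mu^-\ne\emptyset$, then $\mu^-$ is therefore a column and $\mu^+_1\le i$. Counting boxes leaves just two bipartitions:
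\[
(\lambda,\emptyset)\qquad\text{and}\qquad((i^k),(1^k)).
\]
Their multiplicities are $1,1$ in $\V_N^{\otimes d}$. They are $1,0$ in the summand $\V_{N-1}^{\otimes d}$ of $\V_R^{\otimes d}$.

Let $M'\subset\V_P^{\otimes d}$ be the permutation module of the Young subgroup of type $\nu=((i+1)^{k-1},i,1)$. The multiplicity of $(\mu^+,\mu^-)$ in $M'$ is the coefficient of $x^\nu$ in $s_{\mu^+}s_{\mu^-}$. In $k+1$ variables our two products are $(x_1\cdots x_{k+1})^{i+1}$ times $s_{(i+1)}(x^{-1})$ and $s_{(i)}(x^{-1})s_{(1)}(x^{-1})$. So the multiplicities in $M'$ are $1,2$.

Put $U=\V_N^{\otimes d}\varepsilon$ and $M=\V_{N-1}^{\otimes d}\varepsilon$. For maps of $\HH_d$-modules we obtain
\begin{gather*}
\dim\Hom(M,U)=\dim\Hom(U,M)=\dim\Hom(M,M')=1,\\
\dim\End(U)=2,\qquad\dim\Hom(U,M')=3 .
\end{gather*}

The type A Hecke algebras are semisimple here, so $U$ is projective. The simple type A module of shape $\lambda$, with $T_0$ acting as $Q^{-1}$, has a nonzero $\chi$-eigenvector for $W_{i+1}\times\fS_{i+1}^{k-1}$. It is therefore a quotient of $M$, and equals $M$ by dimension. Its restriction to $\HH_{i+1}$ has $\chi$ as a summand. This character is not projective, since $\sum_{w\in W_{i+1}}\chi(T_w)^2$ is a multiple of $\kappa_i=0$. So $M$ is simple and not projective.

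Consequently the composite $M\to U\to M$ of nonzero maps vanishes, and $U\to M\to U$ is a nonzero nilpotent map. Thus $\End(U)\cong\K[x]/(x^2)$. The source of $\Phi(M',M)$ is then the top of a three-dimensional $\K[x]/(x^2)$-module, so it has dimension at least $2$. The target has dimension $1$, so $\Phi(M',M)$ is not injective.
\end{proof}

\subsection{The FFT}
We return to an arbitrary ring $\K$.

\begin{proof}[Proof of Theorem~\ref{FFT}]
In case (a), choose $m$ such that $\pi_m$ is not a unit. The element $F_m$ of \eqref{eq:origin} is invariant over the domain $\A$, and hence over $\K$. It has a unit coefficient and lies in the summand indexed by $(\mathbf 0,\mathbf 0)$. The image of $\Psi$ in that summand is $\K\pi_mF_m$. So $F_m\notin\Img\Psi$.

Outside case (a), all $\pi_A$ are units in $\K$. Let $\mathcal C_d$ be the span of the basis vectors in Proposition~\ref{tri} other than the $M_A$. By Lemma~\ref{kill} and Propositions~\ref{span} and~\ref{tri}, $\mathcal C_d$ is a complement to $\Img\Psi$ in degree $d$. So the FFT holds in degree $d$ if and only if the map
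\[
\partial_d:F\longmapsto(\xi F-F\xi)_\xi
\]
is injective on $\mathcal C_d$, where $\xi$ runs over an $\A$-basis of $\cS_d$.

This map is defined over $\A$. Let $\mathfrak a_d\subset\A$ be the ideal generated by its minors of size $\operatorname{rank}\mathcal C_d$. By McCoy's theorem, $\partial_d$ is injective over $\K$ if and only if no nonzero element of $\K$ is killed by $\mathfrak a_d$. We apply the preceding results to the residue fields of $\A$. By transposition, the roles of $P$ and $R$ may be exchanged.

In the cases covered by Proposition~\ref{upper} and Lemma~\ref{good}(3), no prime ideal contains $\mathfrak a_d$. So $\mathfrak a_d=\A$, and the FFT holds over $\K$.

Let $b=0$ and let $P,R$ be odd. By Lemma~\ref{good}(1), every prime containing $\mathfrak a_d$ contains some $\kappa_i$. So $\mathfrak a_d$ contains a product of the $\kappa_i$. Such a product is a unit in $\K$, and the FFT holds.

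Finally let $b=0$, let $P\ge N+2$ be even and let $R\ge N-1$ be odd. By Lemma~\ref{good}(2), $\mathfrak a_d$ contains a product of the $\kappa_i$ with $i\ge1$. So the FFT holds if none of these is a zero divisor. Conversely, by Lemma~\ref{bad}, for each $i\geq1$ there is $d$ with $\mathfrak a_d\subset(\kappa_i)$. So the FFT fails if $\kappa_i$ is a zero divisor.
\end{proof}

\subsection{The SFT and $\imath$Schur duality}

\begin{proof}[Proof of Theorem~\ref{SFT}]
Let $\mathcal I'$ be the asserted kernel. By Lemma~\ref{kill} and \eqref{eq:origin}, $\mathcal I'\subset\Ker\Psi$.

Let $f\in\Ker\Psi$. By Proposition~\ref{span}, $f$ is congruent modulo $\mathcal I'$ to a sum $\sum c_A\wt_A$ over standard $A$. Since $\wt_A$ begins with $\wt_{00}^{\,m(A)}$, the terms with $c_A\pi_A=0$ lie in $\mathcal I'$ and can be dropped. Suppose some term remains, and take the last remaining $A$ of its degree in the order of Proposition~\ref{tri}. The coefficient of $M_A$ in $\Psi(f)$ is a unit times $c_A\pi_A\ne0$. This is a contradiction, so $f\in\mathcal I'$.
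\end{proof}

\begin{proof}[Proof of Theorem~\ref{Schur}]
The map \eqref{eq:mult} is a summand of $\Psi$ with $P$ and $R$ even. It is surjective by Theorem~\ref{FFT}. By Theorem~\ref{SFT}, its kernel is spanned by elements of the form $\wt(v_\varpi T_u,v_\varpi T_wh_e)$, which correspond to $T_wh_eT_{u^{-1}}$. Each $h_e$ lies in the kernel by Lemma~\ref{kill}. Finally, $T_w$ corresponds to a word whose diagram is the graph of $w$. The basis statement follows from Propositions~\ref{span} and~\ref{tri}, on choosing these words as the $\wt_A$.
\end{proof}

\begin{rem}\label{rem:LX}
Take $\K=\mathbb C(q)$, $Q=q$ and $b\le1$. Theorem~\ref{FFT} gives the FFT of \cite{LX23}. The Hecke algebras are semisimple. By the branching rule, the annihilator of the tensor space is generated by the two quasi-idempotents $u_{n^++1}(Q^{-1})$ and $u_{n^-+1}(-Q)$. So Theorem~\ref{SFT} reduces to generation by the positive and negative minors of \cite{LX23}. Their sizes, printed as $n^\pm$ in the arXiv version, should be read as $n^\pm+1$.
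\end{rem}

\begin{rem}
Relations of degrees $n^\pm+1$ do not suffice in general. Take $n^+=n^-=1$, $P=R=6$, $\K=\mathbb F_2$ and $q=Q=1$. Then $\cV^\imath_{p,r}$ is the coordinate ring of the centrosymmetric $6\times6$ matrices, $h_2=y_2(1+X_1X_2)$, and $h_3=y_3$. Let $J$ be the antidiagonal permutation matrix. All mixed $2$-minors vanish at $1+J$. This matrix has rank $3$, so some mixed $3$-minor does not vanish there. Hence $\Ker\Psi$ is not generated in degree $2$.
\end{rem}

\begin{thebibliography}{BWW18}

\bibitem[BS24]{BS24} H.~Bao and J.~Song, \emph{Coordinate rings on symmetric spaces}, arXiv:2402.08258.

\bibitem[BW18]{BW18} H.~Bao and W.~Wang, \emph{A new approach to Kazhdan--Lusztig theory of type B via quantum symmetric pairs}, Ast\'erisque 402 (2018).

\bibitem[BWW18]{BWW18} H.~Bao, W.~Wang and H.~Watanabe, \emph{Multiparameter quantum Schur duality of type B}, Proc. Amer. Math. Soc. 146 (2018).

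\bibitem[DP76]{DP76} C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).

\bibitem[DJ92]{DJ92} R.~Dipper and G.~James, \emph{Representations of Hecke algebras of type $B_n$}, J. Algebra 146 (1992).

\bibitem[Do90]{Do90} S.~Donkin, \emph{The normality of closures of conjugacy classes of matrices}, Invent. Math. 101 (1990).

\bibitem[DPS98]{DPS98} J.~Du, B.~Parshall and L.~Scott, \emph{Quantum Weyl reciprocity and tilting modules}, Comm. Math. Phys. 195 (1998).

\bibitem[DW20]{DW20} J.~Du and Y.~Wu, \emph{A new realization of the $i$-quantum group $U^\jmath(n)$}, arXiv:2010.13976.

\bibitem[GL00]{GL00} K.~Goodearl and T.~Lenagan, \emph{Quantum determinantal ideals}, Duke Math. J. 103 (2000).

\bibitem[GLR00]{GLR00} K.~Goodearl, T.~Lenagan and L.~Rigal, \emph{The first fundamental theorem of coinvariant theory for the quantum general linear group}, Publ. RIMS 36 (2000), 269--296.

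\bibitem[Ko89]{Ko89} K.~Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. 74 (1989).

\bibitem[LNX22]{LNX22} C.-J.~Lai, D.~Nakano and Z.~Xiang, \emph{On $q$-Schur algebras corresponding to Hecke algebras of type B}, Transform. Groups 27 (2022).

\bibitem[LZZ11]{LZZ11} G.~Lehrer, H.~Zhang and R.~B.~Zhang, \emph{A quantum analogue of the first fundamental theorem of classical invariant theory}, Comm. Math. Phys. 301 (2011).

\bibitem[LX22]{LX22} L.~Luo and Z.~Xu, \emph{Geometric Howe dualities of finite type}, Adv. Math. 410 (2022).

\bibitem[LX23]{LX23} L.~Luo and Z.~Xu, \emph{Invariant theory of $\imath$quantum groups of type AIII}, arXiv:2310.12721.

\bibitem[Lu93]{Lu93} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Pa94]{Pa94} J.~Paradowski, \emph{Filtrations of modules over the quantum algebra}, Proc. Sympos. Pure Math. 56, Part 2 (1994).

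\bibitem[PZ23]{PZ23} L.~Poulain d'Andecy and M.~Zaimi, \emph{Fused Hecke algebra and one-boundary algebras}, arXiv:2306.10937.

\bibitem[RSS12]{RSS12} K.~N.~Raghavan, P.~Samuel and K.~V.~Subrahmanyam, \emph{RSK bases and Kazhdan--Lusztig cells}, Ann. Inst. Fourier 62 (2012).

\bibitem[SW23]{SW23} Y.~Shen and W.~Wang, \emph{$\imath$Schur duality and Kazhdan--Lusztig basis expanded}, Adv. Math. 427 (2023); arXiv:2108.00630.

\bibitem[St90]{St90} B.~Sturmfels, \emph{Gr\"obner bases and Stanley decompositions of determinantal rings}, Math. Z. 205 (1990).

\bibitem[Wa26]{Wa26} L.~Wang, \emph{Webs and finite dimensional representation theory for quantum symmetric pairs}, arXiv:2610.08057.

\bibitem[XZ26]{XZ26} Y.~Xu and H.~Zuo, \emph{Hilbert series of jet schemes of determinantal varieties}, arXiv:2611.40141.

\bibitem[Z20]{Z20} Y.~Zhang, \emph{The first and second fundamental theorems of invariant theory for the quantum general linear supergroup}, J. Pure Appl. Algebra 224 (2020).

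\end{thebibliography}

\end{document}
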